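\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Int}{\mathrm{IntGraph}}
\newcommand{\Aa}{\mathcal{A}}\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Jj}{\mathcal{J}}\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Sep}{\mathbb{S}}

\title{Faster packing in planar graphs and covering in minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

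\begin{abstract}
In \textsc{Maximum Weight Independent Set of Objects} we are given $N$ weighted
connected subgraphs of an $n$-vertex planar graph and look for a heaviest
disjoint subfamily. Pilipczuk, van Leeuwen, and Wiese found a
$(1-\eps)$-approximation in time $N^{\tilde O(\eps^{-2}\log^3N)}n^{O(1)}$.
We lower this to $N^{O(\eps^{-1}\log N)}n^{O(1)}$. Our main result goes further:
if the intersection graph has no induced $K_{t,t}$, then time
$(Nn)^{O(\eps^{-1}\log(t\eps^{-1}\log N))}$ suffices. For fixed $\eps$, this gives
$n^{O(\log\log n)}$-time schemes for weighted \textsc{Distance Independent Set}
in planar graphs, with the radius part of the input, and for weighted polygonal
pseudo-disks. We also extend their quasi-polynomial scheme for
\textsc{Minimum Weight Distance Set Cover} from planar graphs to every proper
minor-closed class. All our algorithms are deterministic.
\end{abstract}

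\section{Introduction}

An instance of \textsc{Maximum Weight Independent Set of Objects} (MWISO)
consists of an $n$-vertex graph $G$ and a family $\Dd$ of $N$ weighted
\emph{objects}, which are connected subgraphs of $G$. We look for an
\emph{independent} subfamily, that is, one with pairwise disjoint objects, of
the largest weight. An instance of \textsc{Minimum Weight Distance Set Cover}
(MWDSC) consists of an $n$-vertex graph $G$ with positive edge lengths, a set
$\Dd$ of $N$ weighted vertices (\emph{facilities}), a set $\Cc$ of vertices
(\emph{clients}), and a radius $r$. A facility \emph{covers} the clients at
distance at most $r$ from it, and we look for a lightest set of facilities
covering all clients. The first problem generalizes \textsc{Distance Independent
Set}, where the chosen vertices must be at pairwise distance more than $r$. The
second generalizes \textsc{Distance Dominating Set}.

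Pilipczuk, van Leeuwen, and Wiese~\cite{PLW} gave quasi-polynomial time
approximation schemes (QPTASs) for both problems in planar graphs, building
on~\cite{AHW,MP}. For MWISO their analysis yields running time
$N^{\tilde O(\eps^{-2}\log^3N)}n^{O(1)}$. Later, Cslovjecsek, Pilipczuk, and
W\k{e}grzycki~\cite{CPW} gave a polynomial-time $\OPT^\eps$-approximation for unit
weights. Bonnet and Chang~\cite{BC} extended the QPTAS for packing, with a
polylogarithmic exponent, to all hereditary classes with strongly edge-sublinear
separators.

Much faster schemes are known in special cases. There are PTASs for unweighted
pseudo-disks~\cite{CH} and for weighted disks~\cite{EJS}, and an
$N^{\mathrm{poly}(1/\eps,\log\log N)}$-time scheme for unweighted axis-parallel
rectangles~\cite{CE}. For the weighted distance problems there are schemes that
violate the radius by a factor $1\pm\eps$, in planar~\cite{FKS} and in minor-free
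graphs~\cite{FL}. Browne and Chang~\cite{BrC} gave a constant-factor
approximation for weighted distance domination in planar graphs that respects
the radius.

\subparagraph*{Our contribution.}
Our first result speeds up the scheme for all planar instances of MWISO.

\begin{theorem}\label{thm:general}
Given a planar instance of MWISO, $\eps\in(0,1)$, and an integer $k\ge2$, in time
$N^{O(\eps^{-1}\log k)}n^{O(1)}$ one can find an independent family whose weight is
at least $1-\eps$ times that of every independent family of at most $k$ objects.
In particular, MWISO has an approximation scheme with running time
$N^{O(\eps^{-1}\log N)}n^{O(1)}$.
\end{theorem}

Our main result shows that the remaining factor $\log N$ in the exponent is
needed, if at all, only when large independent families completely cross each
other. Write $\Int(\Dd)$ for the intersection graph of $\Dd$.

\begin{theorem}\label{thm:main}
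Given a planar instance of MWISO, $\eps\in(0,1)$, and $t\ge2$ such that
$\Int(\Dd)$ has no induced $K_{t,t}$, one can find a $(1-\eps)$-approximate
solution in time
\[(Nn)^{O(\eps^{-1}\log(t\,\eps^{-1}\log N))}.\]
\end{theorem}

Every instance satisfies the hypothesis with $t=N$. The instances coming from
\textsc{Distance Independent Set} satisfy it with $t=3$.

\begin{corollary}\label{cor:dis}
Weighted \textsc{Distance Independent Set} in $n$-vertex planar graphs, with
arbitrary positive edge lengths and radius, can be $(1-\eps)$-approximated in time
$n^{O(\eps^{-1}\log(\eps^{-1}\log n))}$. The same holds for maximum weight
independent set in a family of polygonal pseudo-disks with $n$ vertices in total.
\end{corollary}

For covering we remove the planarity assumption. To our knowledge, the previous
schemes for weighted instances in minor-free graphs all violate the radius.

\begin{theorem}\label{thm:cover}
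For every fixed $h$, MWDSC in $K_h$-minor-free graphs can be
$(1+\eps)$-approximated in time $2^{O(\eps^{-3}\log^6N)}n^{O(1)}$.
\end{theorem}

The known packing schemes cut an optimal solution recursively along curves
described by about $K$ objects. Each level destroys a $1/K$ fraction of the
weight. There are $\log N$ levels, so $K$ must be about $\eps^{-1}\log N$.
Theorem~\ref{thm:general} implements this plan without waste. We keep the boundary
of every subproblem short, an idea present in~\cite{AHW,CPW}, and we use nets of
optimal size.

The new idea is in Theorem~\ref{thm:main}. Call an object \emph{light} for a
subproblem if it carries less than a $1/\mathrm{poly}(t\log N)$ fraction of the
subproblem's weight. An object fails to be light on only $O(\log(t\log N))$
levels. So a much smaller $K$ suffices, provided that the curves avoid the light
objects at no cost in description length. We arrange this by changing the metric
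in which the curves are geodesics, using the following statement.

\begin{lemma}[Informal]
For every threshold $\tau$ one can compute a short list of partitions of $V(G)$
into connected cells whose adjacency graph is a tree. For one of them, after a
negligible loss, every optimal object of weight at most $\tau$ lies inside a cell,
and each cell contains weight at most $\tau\cdot\mathrm{poly}(t\log N)$ of such
objects.
\end{lemma}

The proof of this lemma, and that of Theorem~\ref{thm:cover}, combine separators
of region intersection graphs~\cite{Lee,DRSW} with multiplicative weights. They
are close in spirit to fractional fragility~\cite{Dv} and to the light separators
of~\cite{BC}. The sparsity of ball systems used for Theorem~\ref{thm:cover} is
shown by a Voronoi argument as in~\cite{BrC}.

The result one would like is a PTAS, and we do not obtain it, even for $t=3$. For
general objects it is open already for rectangles, see~\cite{BC}. Note also that
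$n$ appears in the base of the power in Theorem~\ref{thm:main}, and that
Theorem~\ref{thm:cover} is not faster than~\cite{PLW} on planar graphs.

\subparagraph*{Geometric problems.}
By the reduction in~\cite[Appendix]{PLW}, Theorems~\ref{thm:general}
and~\ref{thm:main} apply to weighted polygons. Corollary~\ref{cor:dis} is derived
in Appendix~\ref{app}.

\section{Basic toolbox}\label{sec:tools}

We identify objects with their vertex sets, and write $\w$ for weights and $\OPT$
for the optimum. Logarithms are binary and $N\ge2$. Running times suppress a factor
polynomial in the bit length of the input numbers.

Except in Section~\ref{sec:cover}, we assume that $G$ is a plane triangulation,
since adding edges does not affect MWISO. Edge lengths are \emph{generic} if they
are positive and distinct nontrivial paths have distinct lengths. Given generic
lengths and an independent family, assigning every vertex to the nearest object
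partitions $V(G)$ into connected \emph{Voronoi cells}.

\subsection{Nets and splitting}

\begin{lemma}[Net Lemma]\label{lem:net}
Fix generic lengths, an independent family $\Ff$, and $K\ge1$. There is
$\Zz\subseteq\Ff$ with $|\Zz|=O(K^2)$ such that for every vertex $v$, the objects
of $\Ff$ strictly closer to $v$ than all objects of $\Zz$ have total weight at
most $\w(\Ff)/K^2$.
\end{lemma}
\begin{proof}
A \emph{prefix} of $\Yy\subseteq\Ff$ is a set consisting of the $j$ members of
$\Yy$ nearest to some vertex, for some $j$. A prefix of $\Ff$ intersects $\Yy$ in a
prefix of $\Yy$. Suppose $p$ and $q$ are the nearest and the second nearest members
of $\Yy$ to $v$. An object closer than $q$ to a vertex of the shortest path from
$v$ to $q$ is also closer than $q$ to $v$. So this path stays in the Voronoi cells
of $p$ and $q$, which are therefore adjacent. Hence the two-element prefixes of
$\Yy$ form a planar graph. In particular, prefixes shatter no five objects.

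Fix $j\ge2$ and join two members of $\Yy$ if they lie in a common prefix of size
at most $j$. As in~\cite{CS}, keep every object with probability $1/j$. A joined
pair becomes a two-element prefix of the sample with probability at least
$1/(ej^2)$, so by planarity there are $O(j|\Yy|)$ joined pairs. This holds for
subfamilies too, so $\Yy$ can be ordered so that every object is joined to $O(j)$
later ones. By the Sauer--Shelah lemma, every object is then the first element of
$O(j^4)$ prefixes of size at most $j$. Thus $\Yy$ has $O(|\Yy|j^4)$ such prefixes.

By~\cite{CGKS,MDG}, a set system that satisfies this bound for all $\Yy$ and $j$
has, for any weights and any $\eta>0$, a set $\Zz$ of $O(1/\eta)$ elements meeting
every member that carries at least an $\eta$ fraction of the weight. Take
$\eta=K^{-2}$, and note that the objects closer to $v$ than $\Zz$ form a prefix
disjoint from $\Zz$.
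\end{proof}

A \emph{cored forest} is a spanning forest $F$ of $G$ in which every tree has a
distinguished nonempty subtree, its \emph{core}. For a vertex $u$, let $P(u)$ be
the path in $F$ from $u$ to the core of its tree, and let $R(u)$ be the vertex set
of $P(u)$ together with this core. Let $D$ be the dual of $G$ without the edges
dual to $F$. It is connected and subcubic, and it is the dual of the multigraph
$G/F$ obtained by contracting $F$. A face of $G$ is \emph{branching} if it has
degree three in the $2$-core of $D$.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Suppose the simple graph underlying $G/F$ can be made acyclic by deleting at most
$r\ge1$ vertices. For every $\mu\colon V(G)\to\mathbb{R}_{\ge0}$ there is a set $Y$
of $O(\sqrt r)$ faces, all but at most two of them branching, with the following
property. If $S$ is the union of the sets $R(u)$ over all vertices $u$ of faces in
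$Y$, then every component $\Gamma$ of $G-S$ has $\mu(\Gamma)\le\mu(V(G))/2$.
\end{lemma}
\begin{proof}
A planar graph of treewidth $g$ has a grid minor of side $\Omega(g)$~\cite{RST}.
The simple graph underlying $G/F$ has no $r+1$ disjoint cycles, so its treewidth
is $O(\sqrt r)$. Planar duality changes treewidth by $O(1)$~\cite{BMT} (subdivide
loops and parallel edges first), so $D$ has treewidth $O(\sqrt r)$. Move the mass
of every vertex of $G$ to an incident face. Then there is a set $Y_0$ of
$O(\sqrt r)$ faces such that each component of $D-Y_0$ has at most half of the
mass.

Let $B$ be the set of branching faces. As $D$ is connected and subcubic, every
component of $D-B$ has at most two neighbors in $B$ and at most one cycle. Obtain
$Y$ from $Y_0$ by replacing each face outside $B$ with the neighbors in $B$ of its
component. Each component of $D-Y$ avoids $Y_0$ or is a component of $D-B$. At
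most one of them has more than half of the mass, and adding two of its faces to
$Y$ splits it into parts with at most half of the mass.

It remains to show that all faces incident with a component of $G-S$ lie in one
component of $D-Y$. The set $S$ meets every tree of $F$ in a subtree or not at
all. So a component $T$ of $F-S$ is attached to the rest of $F$ by at most one
edge. A closed curve running tightly around $T$ visits exactly the faces incident
with $T$, none of which is in $Y$, and it crosses $F$ at most once. Hence these
faces are connected in $D-Y$. Since adjacent vertices share a face, the claim
follows.
\end{proof}

Enlarging $Y$ preserves the conclusion about $G-S$. We can thus handle up to three
measures at once, with $O(\sqrt r)$ faces of which at most six are not branching.

\subsection{The dynamic program}

Let $m$ be an integer and let $\Sep$ be a collection of vertex sets with
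$\emptyset\in\Sep$. A \emph{region} is the vertex set of a component of $G-S$ for
some $S\in\Sep$. A \emph{carving} of an independent family $\Ff$ is a rooted tree
whose nodes are pairs $(C,\Ff_C)$, where $C$ is a region containing all objects of
$\Ff_C$. The root is $(V(G),\Ff)$. A node with $\Ff_C\ne\emptyset$ chooses a set
$S\in\Sep$ that meets $C$, and \emph{collects} at most $m$ objects of $\Ff_C$
contained in $S$. It \emph{discards} some other objects, including all uncollected
ones that meet $S$. Its children are the components of $G[C]-S$ that contain
remaining objects, together with these objects.

\begin{lemma}\label{lem:dp}
In time $(|\Sep|\,N^m\,n)^{O(1)}$ one can find an independent family whose weight
is at least the total weight collected in any carving.
\end{lemma}
\begin{proof}
Process the regions by increasing size. Let $f(C)$ be the maximum of $0$ and of
the values $\w(\Jj)+\sum_{C'}f(C')$. Here we range over $S\in\Sep$ meeting $C$ and
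over independent families $\Jj$ of at most $m$ objects contained in $S\cap C$, and
we sum over the components $C'$ of $G[C]-S$ that are regions. By induction, $f(C)$
is the weight of an independent family inside $C$, and it is at least the weight
collected in the subtree of any node $(C,\Ff_C)$.
\end{proof}

\subsection{Separators and reweighting}

The first statement below is due to Lee~\cite{Lee}. Davies, Rz\k{a}\.zewski,
Spalding-Jamieson, and Walczak~\cite{DRSW} repaired a gap in its proof and gave
the algorithm.

\begin{theorem}[\cite{Lee,DRSW}]\label{thm:lee}
Fix $h$. Let $H$ be the intersection graph of at least two, not necessarily
distinct, connected subgraphs of a $K_h$-minor-free graph. In polynomial time one
can find $O(\sqrt{|E(H)|})$ vertices whose removal leaves components with at most
$\frac23|V(H)|$ vertices each.
\end{theorem}

\begin{theorem}[Fox and Pach~\cite{FP}]\label{thm:fp}
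If $H$ is an intersection graph of connected subgraphs of a planar graph and has
no $K_{t,t}$ subgraph, then $|E(H)|\le t(\log t)^{O(1)}\cdot O(|V(H)|)=O(t^2|V(H)|)$.
\end{theorem}

We also use the standard doubling argument, as in~\cite{BG}.

\begin{lemma}\label{lem:mwu}
Let $|\Aa|\le N$ and $\delta\in(0,1)$. Suppose that a procedure, given
multiplicities $u\colon\Aa\to\mathbb{Z}_{\ge1}$ with $u(\Aa)\le3N^3$, returns
$\Xx\subseteq\Aa$ with $u(\Xx)\le\delta u(\Aa)$. Then
$T=\lceil\delta^{-1}\log N\rceil$ calls yield sets $\Xx_1,\ldots,\Xx_T$ such that
for every $\Ff\subseteq\Aa$, some $i$ satisfies $\w(\Ff\cap\Xx_i)\le3\delta\,\w(\Ff)$.
\end{lemma}
\begin{proof}
Start with $u\equiv1$, and double $u$ on $\Xx_i$ after the $i$th call. The total
stays below $Ne^{\delta T}\le3N^3$. An element lying in $j$ of the sets has
$2^j\le Ne^{\delta T}$, so $j\le3\delta T$. Now average over $i$.
\end{proof}

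\section{A faster QPTAS for \textsc{Maximum Weight Independent Set of Objects}}
\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. Fix generic lengths and a
spanning tree of every object. The \emph{Voronoi forest} of a nonempty independent
family $\Zz$ has the trees of the objects of $\Zz$ as its cores. Every other vertex
is attached along its shortest path to the nearest object.

\begin{theorem}[{\cite[Theorem 4.7]{MP}}]\label{thm:important}
In polynomial time one can compute a set of at most $N^4$ faces that includes the
branching faces of the Voronoi forest of every independent family of at least four
objects.
\end{theorem}

Call the vertices of these faces \emph{important}. If $|\Zz|\le3$, then $D$ has
cyclomatic number at most two, so there are at most two branching faces.

\subparagraph*{Description of the algorithm.}
A \emph{spoke} is a pair $(p,u)$ of an object $p$, its \emph{site}, and a vertex
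$u$, its \emph{tip}. Its vertex set consists of $p$ and the shortest path from $u$
to $p$. Let $m=cK$ and $K=\lceil c'\eps^{-1}\log k\rceil$, where $c$ and then $c'$
are sufficiently large constants. A set $X$ of spokes is \emph{small} if
$|X|\le m$ and at most $48$ of its spokes have unimportant tips. Write $V(X)$ for
the union of their vertex sets. We run Lemma~\ref{lem:dp} with
$\Sep=\{V(X): X\text{ is small}\}$.

\subparagraph*{Running time analysis.}
We have $|\Sep|\le(3N^5+1)^m(Nn+1)^{48}$, which gives the claimed bound.

\subparagraph*{Approximation factor analysis.}
Let $\Ff$ be independent with $|\Ff|\le k$. We build a carving of $\Ff$ in which
every node $(C,\Ff_C)$ has a small set $X$ of spokes, with sites in $\Ff$, such
that:
\begin{enumerate}[label=(I\arabic*)]
\item $C$ is a component of $G-V(X)$;
\item for each $(p,u)\in X$, the object nearest to $u$ among $\Ff_C$ and the sites
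of $X$ is $p$.
\end{enumerate}
At the root $X=\emptyset$. Consider a node with $\Ff_C\neq\emptyset$. Let $\Zz$
consist of the sites of $X$ and a nonempty net for $\Ff_C$ given by
Lemma~\ref{lem:net}. Apply Lemma~\ref{lem:split} to the Voronoi forest of $\Zz$,
with $r=|\Zz|=O(K^2+m)$ and three measures. They put a unit of mass, respectively,
on one vertex of each object of $\Ff_C$, on the tip of each spoke of $X$, and on
the tip of each spoke of $X$ whose tip is unimportant.

Let $U$ be the vertex set of the resulting faces. Then $|U|=O(\sqrt{K^2+m})\le m/2$,
and at most $3(6+2)=24$ vertices of $U$ are unimportant. Let $X_{\rm new}$ pair each
$u\in U$ with the nearest object of $\Zz$. The set $S$ of the lemma is
$V(X_{\rm new})\in\Sep$. It meets $C$, because $C$ is connected and carries all of
the first measure.

Collect the sites of $X_{\rm new}$ that belong to $\Ff_C$. Discard the objects of
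$\Ff_C$ that are closer than $\Zz$ to some $u\in U$. Their weight is at most
$|U|\,\w(\Ff_C)/K^2=O(\w(\Ff_C)/K)$. Every remaining object avoids $S$, since an
object other than $p$ that meets the shortest path from $u$ to $p$ is closer to
$u$ than $p$.

Let $C'$ be a child, and let $\Gamma$ be the component of $G-S$ containing it. Let
$X'$ consist of $X_{\rm new}$ and the spokes of $X$ with tip in $\Gamma$. By the
second and third measures, $X'$ is small. Condition (I2) holds for old spokes by
inheritance, and for new ones by the choice of the discarded objects.

For (I1), consider $(p,u)\in X$. By (I2), its vertex set is $R(u)$. Now
$R(u)\setminus S$ is all of $R(u)$, or an initial segment of $P(u)$, or empty. So if
$R(u)\setminus S$ contains a neighbor of $C'$, then it lies in $\Gamma$ and contains
$u$, whence $(p,u)\in X'$. Thus all neighbors of $C'$ outside $C'$ lie in $V(X')$,
and (I1) follows.

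By the first measure, every child has at most $|\Ff_C|/2$ objects. So there are at
most $1+\log k$ levels, and each discards weight $O(\w(\Ff)/K)$. The total is at
most $\eps\,\w(\Ff)$, and all other objects are collected. This proves
Theorem~\ref{thm:general}.

\section{Objects with no large induced biclique}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We may assume $t\le N$, and also
$1/\eps\le N$, as otherwise brute force is fast enough. It suffices to lose
$O(\eps)\OPT$.

Replace $G$ by its barycentric subdivision, and add to each object the midpoints of
the edges with both ends in it. This preserves $\Int(\Dd)$ and multiplies $n$ by a
constant. From now on, \emph{disjoint objects are non-adjacent} in $G$. Next, delete
the objects lighter than $\eps/N$ times the largest weight, losing at most
$\eps\OPT$, and scale the weights into $[1,N/\eps]$. Put
$L=\lceil\log(N^2/\eps)\rceil+1$, so that $\OPT\le2^{L-1}$. Let $\Dd_\tau$ denote the
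family of objects of weight at most $\tau$.

\begin{lemma}[Guide Lemma]\label{lem:guide}
For every $\delta\in(0,1)$ there is $M=(t\delta^{-1}\log N)^{O(1)}$ with the
following property. Given $\tau$, in time $N^{O(\log M)}n^{O(1)}$ one can compute a
list of at most $M$ \emph{guides}. A guide is a subfamily $\Gg\subseteq\Dd_\tau$
together with a partition of $V(G)$ into connected \emph{cells}, and:
\begin{enumerate}[label=(G\arabic*)]
\item in each guide, the adjacency graph of the cells is a tree;
\item in each guide, every object of $\Gg$ lies inside a cell, and every
independent subfamily of $\Gg$ inside one cell has weight at most $M\tau$;
\item for every independent $\Ff\subseteq\Dd_\tau$, some guide satisfies
$\w(\Ff\setminus\Gg)\le\delta\,\OPT$.
\end{enumerate}
\end{lemma}

We first derive the theorem from the lemma, and then prove the lemma.

\subsection{Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:guide}}

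\subparagraph*{Description of the algorithm.}
Apply Lemma~\ref{lem:guide} with $\delta=\eps/L$ to each
$\tau\in\{2^0,\ldots,2^{L-1}\}$. For $\tau<1$ we use the trivial guide, with
$\Gg=\emptyset$ and a single cell. In each guide fix a spanning tree of every cell.
A \emph{barrier} is an object, or the vertex set of a path in one of these trees
(possibly a single vertex). Set
\[Q=(8ML/\eps)^3,\qquad K=\lceil\eps^{-1}\log Q\rceil,\qquad m=cK,\]
where $c$ is a large constant. Note that $KML\le\eps Q$. We run Lemma~\ref{lem:dp}
with $\Sep$ consisting of all unions of at most $m$ barriers.

\subparagraph*{Running time analysis.}
There are $(Nn)^{O(1)}$ barriers, so the running time is $(Nn)^{O(K)}$, which also
covers computing the guides. Moreover
$K=O(\eps^{-1}\log(t\eps^{-1}\log N))$.

\subparagraph*{Approximation factor analysis.}
Take an optimal solution. For each of the $L$ thresholds $\tau$, fix a guide, with
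family $\Gg_\tau$, that satisfies (G3) for the optimal objects in $\Dd_\tau$. Remove
from the solution all objects of $\Dd_\tau\setminus\Gg_\tau$. The remaining family
$\Ff$ has weight at least $(1-\eps)\OPT$.

We build a carving of $\Ff$ in which every node $(C,\Ff_C)$ has a set $X$ of at most
$m$ pairwise disjoint barriers such that $C$ is a component of $G-\bigcup X$. At the
root $X=\emptyset$. Consider a node with $W=\w(\Ff_C)>0$. Let $\tau$ be the largest
integer power of two not exceeding $W/Q$. Call the objects of $\Ff_C$ of weight at
most $\tau$ \emph{light}, and the others \emph{heavy}. Let $W_{\rm hv}$ be the total
weight of the heavy objects. All light objects belong to $\Gg_\tau$.

\begin{claim}\label{cl:step}
The node can be carved so that every child has weight at most $W/2$ and satisfies
the invariant, and the discarded weight is $O(W_{\rm hv}/K+KM\tau)$.
\end{claim}
\begin{proof}
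Consider the guide fixed for $\tau$. Choose generic lengths that lie in $[1,2]$ on
the spanning trees of its cells and are at least $2n$ on all other edges. Two
vertices are then at distance less than $2n$ exactly when they share a cell, and in
that case their shortest path follows the tree of the cell. Let $\Zz$ be the net
given by Lemma~\ref{lem:net} for the heavy objects and these lengths.

The members of $X\cup\Zz$ are connected and pairwise disjoint. Let $A$ be their
union. Define a cored forest $F$ as follows.
\begin{itemize}
\item Each member of $X\cup\Zz$, with any spanning tree, is a core.
\item In each cell that meets $A$, every vertex outside $A$ is attached along its
shortest path to $A$. This path lies in the tree of the cell.
\item The tree of each cell that avoids $A$ is a tree of $F$, with an arbitrary
vertex as its core.
\end{itemize}
So every $P(u)$ is a path in the tree of one cell. By (G1), deleting from $G/F$ the
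vertices corresponding to $X\cup\Zz$ leaves a graph whose underlying simple graph is
a forest. Hence Lemma~\ref{lem:split} applies with $r=O(K^2+m)$. We use two measures.
The first puts mass $\w(q)$ on one vertex of each $q\in\Ff_C$, and the second puts a
unit of mass on one vertex of each member of $X$. We obtain a vertex set $U$ with
$|U|=O(\sqrt{K^2+m})\le m/4$, and the set $S=\bigcup_{u\in U}R(u)$.

The set $S$ is a disjoint union of at most $2|U|$ barriers. Indeed, take the cores
involved and then, for each $u\in U$ in turn, the initial segment of $P(u)$ not
covered so far. In particular $S\in\Sep$. By the first measure, $S$ meets $C$ and
every child has weight at most $W/2$. Each member of $X\cup\Zz$ is contained in $S$ or
disjoint from it.

For a child $C'$, let $X'$ consist of the barriers forming $S$ and the members of $X$
lying in the component of $G-S$ that contains $C'$. These are pairwise disjoint, and
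$C'$ is a component of $G-\bigcup X'$. By the second measure,
$|X'|\le2|U|+m/2\le m$.

Collect the objects of $\Zz$ contained in $S$, and discard all other objects of
$\Ff_C$ that meet $S$. A discarded object $q$ avoids $A$, so it meets $P(u)$ for some
$u\in U$. Suppose $q$ is heavy. If the cell of $u$ meets $A$, then
$\dist(u,q)<\dist(u,A)\le\dist(u,\Zz)$. Otherwise $\dist(u,q)<2n\le\dist(u,\Zz)$. So by
Lemma~\ref{lem:net}, each $u$ accounts for heavy objects of weight at most
$W_{\rm hv}/K^2$. If $q$ is light, then by (G2) it lies in the cell of $u$, so each $u$
accounts for light objects of weight at most $M\tau$. Since $|U|=O(K)$, the claim
follows.
\end{proof}

Weights at least halve along every branch, so the carving has at most $L$ levels.
The nodes on one level have total weight at most $\OPT$, and $\tau\le W/Q$. Hence the
terms $KM\tau$ sum to at most $KML\cdot\OPT/Q\le\eps\OPT$.

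An object $q$ is heavy only at nodes with $\w(q)\le W<2Q\,\w(q)$. The nodes containing
$q$ lie on one branch, so $q$ is heavy at no more than $2+\log Q$ nodes. Hence the
terms $W_{\rm hv}/K$ sum to at most $(2+\log Q)\OPT/K=O(\eps)\OPT$. The carving
therefore collects weight $(1-O(\eps))\OPT$, which proves Theorem~\ref{thm:main}.

\subsection{Proof of the Guide Lemma}

We first decompose $\Dd_\tau$ into bags of small independence number. Then we delete
the top bags, so that only light components remain, and finally we turn these into
cells. Put
\[d=\lceil 1+\log_{4/3}(3N^3)\rceil,\qquad \rho=\frac{\delta}{12d},\qquad
s=\lceil c\,t^2/\rho^2\rceil,\]
where $c$ is a large constant.

\begin{claim}\label{cl:bag}
Given $\Aa\subseteq\Dd_\tau$ and multiplicities $u\colon\Aa\to\mathbb{Z}_{\ge1}$ with
$u(\Aa)\le3N^3$, in time $N^{O(\log s)}n^{O(1)}$ one can find disjoint
$\mathcal B,\Xx\subseteq\Aa$ such that $\mathcal B$ has no independent subfamily of size
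$2s$, $u(\Xx)\le\rho\,u(\Aa)$, and every component of
$\Int(\Aa\setminus(\mathcal B\cup\Xx))$ has multiplicity at most $\frac34u(\Aa)$.
\end{claim}
\begin{proof}
Make $u(p)$ copies of each $p\in\Aa$. Repeatedly run Theorem~\ref{thm:general}, with
unit weights, $k=2s$, and accuracy $\frac12$, on the objects that still have an unused
copy. If it returns at least $s$ objects, use up one copy of each of $s$ of them.
Otherwise stop, and let $\mathcal B$ consist of the objects with an unused copy. Then
$\mathcal B$ has no independent subfamily of size $2s$.

The used copies form $j\le u(\Aa)/s$ independent groups of size $s$. Let $H$ be their
intersection graph; we may assume $j\ge1$. Any two groups induce a bipartite graph, in
which two copies of the same object form an isolated edge. A $K_{t,t}$ subgraph in it
would thus be an induced $K_{t,t}$ in $\Int(\Dd)$. By Theorem~\ref{thm:fp}, two groups
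span $O(t^2s)$ edges, so
\[|E(H)|=O(j^2t^2s)=O(t^2u(\Aa)^2/s).\]
Theorem~\ref{thm:lee} gives a separator of $H$ of size
$O(t\,u(\Aa)/\sqrt s)\le\rho\,u(\Aa)$. Let $\Xx$ consist of the objects outside
$\mathcal B$ all of whose copies lie in the separator. In a component of
$\Int(\Aa\setminus(\mathcal B\cup\Xx))$, all copies are used, and those outside the
separator lie in one component of $H$ minus the separator. So its multiplicity is at
most $(\frac23+\rho)u(\Aa)\le\frac34u(\Aa)$.
\end{proof}

\subparagraph*{Trees of bags.}
Given multiplicities on $\Dd_\tau$, apply Claim~\ref{cl:bag}, make $\mathcal B$ the
\emph{bag} of a root node, delete $\Xx$, and recurse on the components to form the
subtrees. We get a tree with at most $d$ levels. Every undeleted object lies in one
bag, and if two undeleted objects intersect, then the node of one is an ancestor of, or
equal to, the node of the other. The deleted objects carry at most a
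$d\rho=\delta/12$ fraction of the multiplicity. By Lemma~\ref{lem:mwu}, we can compute
$O(\delta^{-1}\log N)$ such trees so that every independent $\Ff\subseteq\Dd_\tau$ loses
weight at most $\frac\delta2\OPT$ to deletions in one of them. We turn each tree into a
guide.

\subparagraph*{Light components.}
For a node $z$, let $a(z)$ be the largest weight in its bag, or $0$ if the bag is
empty. Let $b(z)$ be the sum of $a$ over the subtree of $z$. Objects taken from
different bags on one level are disjoint, so $b(\mathrm{root})\le d\cdot\OPT$. Call $z$
\emph{large} if $b(z)>M_0\tau$, where $M_0=4sd^2/\delta$. Let $\Gg$ be the union of the
bags of the nodes that are not large.

Each level has at most $d\cdot\OPT/(M_0\tau)$ large nodes, and an independent family has
weight at most $2s\tau$ in each bag. So it has weight at most
$2sd^2\,\OPT/M_0=\frac\delta2\OPT$ in the large bags, which proves (G3). Ancestors of
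large nodes are large. Hence every component of $\Int(\Gg)$ lies in the subtree of a
node $z$ that is not large. Its independent subfamilies have weight at most
$2s\,b(z)\le2sM_0\tau$. We take $M$ to be the maximum of $2sM_0$ and the number of trees.

\subparagraph*{Cells.}
Call the union of the objects in a component of $\Int(\Gg)$ a \emph{blob}. The cells are
the blobs and the components of the rest of $G$, so (G2) holds. Distinct blobs are
non-adjacent, because disjoint objects are. So the simple adjacency graph $T$ of the
cells is bipartite, and every triangle of $G$ meets at most two cells. As the cells are
connected, contraction maps the binary cycle space of $G$ onto that of $T$. This map
sends every facial triangle to zero, and the facial triangles generate the cycle space
of $G$. Hence $T$ is a tree, which is (G1). This proves Lemma~\ref{lem:guide}.

\section{A QPTAS for \textsc{Minimum Weight Distance Set Cover} in minor-free graphs}
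\label{sec:cover}

In this section $G$ is $K_h$-minor-free and constants may depend on $h$. As
in~\cite{PLW}, facilities in a separator are passed to both subproblems. The difference
is that our separators are found without an embedding.

\begin{lemma}[Separator Lemma for MWDSC]\label{lem:cover}
Given $\delta\in(0,\frac12)$, in time $(n/\delta)^{O(1)}$ one can compute
$O(\delta^{-1}\log N)$ tuples $(\Zz,\Dd_1,\Dd_2,\Cc_1,\Cc_2)$, with
$\Zz,\Dd_i\subseteq\Dd$ and $\Cc_i\subseteq\Cc$, such that:
\begin{enumerate}[label=(C\arabic*)]
\item in each tuple, $|\Zz|=O(\delta^{-2}\log N)$ and $|\Dd_1|,|\Dd_2|\le\frac56N$;
\item in each tuple, every client outside $\Cc_1\cup\Cc_2$ is covered by $\Zz$, and every
facility covering a client of $\Cc_i$ belongs to $\Dd_i$;
\item for every $\Ff\subseteq\Dd$, some tuple has
$\w(\Ff\cap\Dd_1\cap\Dd_2)\le3\delta\,\w(\Ff)$.
\end{enumerate}
\end{lemma}
\begin{proof}
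We use the following fact. Suppose $p$ and $q$ are the only members of
$\Yy\subseteq\Dd$ that cover a client $x$. Then their cells in the Voronoi partition of
$\Yy$, with ties broken by a fixed order, are adjacent. Indeed, the member of $\Yy$
nearest to any vertex on a shortest path from $p$ or $q$ to $x$ also covers $x$, so these
two paths stay in the two cells. Contracting the cells gives a minor of $G$. Hence such
pairs $\{p,q\}$ form a $K_h$-minor-free graph on $\Yy$, which has $O(|\Yy|)$ edges. In
particular, no $h$ facilities are shattered by the clients. By the Sauer--Shelah lemma,
the clients have at most $N^h$ distinct sets of covering facilities.

By Lemma~\ref{lem:mwu}, it suffices to find, for given multiplicities $u$ with total $U$,
one tuple satisfying (C1), (C2), and $u(\Dd_1\cap\Dd_2)\le\delta U$. Let
$\lambda=\lceil9U/N\rceil$ and $u'=u+\lambda$. The new total $U'$ satisfies
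$U'\le\frac{10}9\lambda N$ and $U'\le11U$. Let $\eta=\delta^2/c$ for a large constant $c$.

Call a client \emph{deep} if the facilities covering it have $u'$-multiplicity at least
$\eta U'$. Given any collection of deep clients, some facility covers an $\eta$ fraction
of them. So the greedy algorithm, run on clients with distinct covering sets, covers all
deep clients by a set $\Zz$ of $O(\eta^{-1}\log N)$ facilities. Let $\Cc'$ be the set of
clients not covered by $\Zz$, and $\Dd'$ the set of facilities that cover some client of
$\Cc'$. Each $p\in\Dd'$ has $u'(p)<\eta U'$.

Let $H$ have $u'(p)$ copies of each $p\in\Dd'$, two copies being adjacent if their
facilities cover a common client of $\Cc'$. Represent $p$ by a union of shortest paths
from $p$ to the clients of $\Cc'$ that it covers. Suppose the sets representing $p$ and
$q$ meet at $v$, with $\dist(p,v)\le\dist(q,v)$. Then $p$ covers the client at the end of
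the path of $q$ through $v$. The converse is clear, so $H$ is the intersection graph of
these connected sets.

We claim that $|E(H)|=O(\eta U'^2)$. At most $\eta U'^2$ edges join copies of the same
facility. For the others, sample each $p\in\Dd'$ independently with probability
$\pi_p=u'(p)/(2\eta U')$. If $p\ne q$ cover $x\in\Cc'$, then with probability at least
$\pi_p\pi_q/2$ they are exactly the sampled facilities covering $x$, since $x$ is not
deep. The expected sample size is at most $1/(2\eta)$. By the fact above, the sum of
$\pi_p\pi_q$ over adjacent pairs is $O(1/\eta)$, and the claim follows.

By Theorem~\ref{thm:lee}, we find a separator of $H$ of size
$O(\sqrt\eta)\,U'\le\delta U'/11\le\delta U$. Group the remaining components into two
sides $A_1,A_2$ of size at most $\frac23U'$ each. Let $\Dd_i$ consist of the facilities of
$\Dd'$ with no copy in $A_{3-i}$. All copies of $\Dd_1\cap\Dd_2$ lie in the separator, so
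$u(\Dd_1\cap\Dd_2)\le\delta U$. Also $\lambda|\Dd_i|\le\frac34U'\le\frac56\lambda N$.
Finally, the copies of the facilities covering a client of $\Cc'$ form a clique, which
avoids $A_{3-i}$ for some $i$. We put the client into $\Cc_i$.
\end{proof}

\subparagraph*{Description of the algorithm.}
Let $d=\lceil1+\log_{6/5}N\rceil$ and $\delta=\eps/(8d)$. Let $b=O(\delta^{-3}\log N)$ be an
integer such that $|\Zz|\le\delta b$ in Lemma~\ref{lem:cover}. These parameters refer to the
initial $N$.

A call first records all solutions with at most $b+1$ facilities. Then it tries every set
$\Hh$ of $b$ facilities. It deletes $\Hh$, the facilities heavier than the lightest member
of $\Hh$, and the clients covered by $\Hh$. If at least two facilities remain, it applies
Lemma~\ref{lem:cover}. For each tuple it recurses on $(\Dd_1,\Cc_1)$ and $(\Dd_2,\Cc_2)$. If
both calls succeed, it records the union of $\Hh$, $\Zz$, and their outputs, which is
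feasible by (C2). The call returns the lightest recorded solution, and fails if there is
none.

\subparagraph*{Running time analysis.}
By (C1) the recursion has at most $d$ levels, and each call makes $N^{O(b)}$ subcalls. The
total time is $N^{O(bd)}n^{O(1)}=2^{O(\eps^{-3}\log^6N)}n^{O(1)}$.

\subparagraph*{Approximation factor analysis.}
Suppose the subcalls are $\alpha$-approximate, and let $\Ff$ be an optimal solution of the
current call. If $|\Ff|\le b+1$, it is found. Otherwise let $\Hh$ consist of its $b$
heaviest facilities. Then $\Ff'=\Ff\setminus\Hh$ survives the deletions. Every surviving
facility has weight at most $\w(\Ff)/b$, so $\w(\Zz)\le\delta\,\w(\Ff)$. Take the tuple
given by (C3) for $\Ff'$. By (C2), the set $\Ff'\cap\Dd_i$ covers $\Cc_i$. The recorded
solution therefore has weight at most
\[\w(\Hh)+\delta\,\w(\Ff)+\alpha(1+3\delta)\,\w(\Ff')\le\alpha(1+4\delta)\,\w(\Ff).\]
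The overall factor is at most $(1+4\delta)^d\le e^{\eps/2}\le1+\eps$. This proves
Theorem~\ref{thm:cover}.

\appendix
\section{Distance and geometric problems}\label{app}

\begin{proof}[Proof of Corollary~\ref{cor:dis}]
For \textsc{Distance Independent Set}, subdivide edges so that every two original vertices
have a shortest path whose midpoint is a vertex. This adds $O(n^2)$ vertices. Take as objects
the balls of radius $r/2$ around the original vertices. Two of them intersect exactly when
their centers are at distance at most $r$.

Suppose the intersection graph has an induced $K_{3,3}$, with sets of centers $A$ and $B$ as
its sides. Consider the Voronoi partition of $A\cup B$, with ties broken by a fixed order. Let
$v$ lie on a shortest path between $a\in A$ and $b\in B$. If $v$ were in the cell of some
$a'\in A\setminus\{a\}$, then
\[\dist(a',a)\le\dist(b,v)+\dist(v,a)\le r,\]
a contradiction. The case of $B\setminus\{b\}$ is symmetric. So the path stays in the cells of
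$a$ and $b$, and these are adjacent. Contracting the cells gives a $K_{3,3}$ minor of a planar
graph, which is impossible. Hence Theorem~\ref{thm:main} applies with $t=3$.

For polygons, the reduction in~\cite[Appendix]{PLW} produces an instance of MWISO on $O(n^4)$
vertices with the same intersection graph. In an induced $K_{3,3}$ no polygon contains another.
For pseudo-disks, the intersection graph of two independent families without containments is
planar~\cite{CH}. So again Theorem~\ref{thm:main} applies with $t=3$.
\end{proof}

\end{document}
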